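\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{A short proof of the decomposition theorem for coprime forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimo\v{s}ov\'a and Thomass\'e proved that if the sizes of the components of a forest $F$ are coprime, then every graph of large minimum degree and of size divisible by $|E(F)|$ has an edge partition into copies of $F$. Their proof builds on the solution of the Bar\'at--Thomassen conjecture. We give a much shorter derivation of their theorem from that result. We also give a short proof of the Bar\'at--Thomassen conjecture itself, starting from Thomassen's theorem on orientations modulo $q$, so that no earlier theorem on decompositions into a given tree is assumed. For a forest with $m$ edges, minimum degree $3400m^6$ suffices.
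\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. The \emph{size} of a graph $G$ is $|E(G)|$, and $G[X]$ is the subgraph induced by a vertex set $X$. An \emph{$H$-decomposition} of $G$ is a partition of $E(G)$ into edge sets of copies of $H$.

Bar\'at and Thomassen~\cite{BT} conjectured that for each tree $T$, high edge-connectivity and divisibility of the size by $|E(T)|$ guarantee a $T$-decomposition. Thomassen~\cite{Tflow} settled the case of stars, and Merker~\cite{Merker} found decompositions into homomorphic copies of an arbitrary tree. Building on Merker's work, Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT} proved the conjecture.

Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} then showed that some forests need no connectivity at all. A forest is \emph{proper} if it has no isolated vertex, and \emph{coprime} if the sizes of its components have greatest common divisor $1$. We prove their theorem in the following explicit form.

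\begin{theorem}\label{thm:forest}
Let $F$ be a proper coprime forest of size $m$. Every graph with minimum degree at least $3400m^6$ and size divisible by $m$ has an $F$-decomposition.
\end{theorem}

The proof in~\cite{KT} uses the theorem of~\cite{BHLMT} as a black box. We prove that theorem too, again with an explicit bound.

\begin{theorem}\label{thm:tree}
Let $T$ be a tree of size $m\geq 2$. Every $84m^5$-edge-connected graph of size divisible by $m$ has a $T$-decomposition.
\end{theorem}

Hasanvand~\cite{Has} showed that edge-connectivity $O(m)$ suffices in graphs of minimum degree $2^{O(m)}$. We are not aware of an earlier bound that is polynomial in both parameters.

In Section~\ref{sec:forest} we derive Theorem~\ref{thm:forest} from Theorem~\ref{thm:tree}. The plan is that of~\cite{KT}: split the graph into highly connected parts, grow trees greedily in their spare edges, and use coprimality to correct their sizes. The simplification is that we cover all edges between the parts first, using a single tree. The corrections then form a telescoping sum, and Hall's theorem assembles the components into forests. The stub graphs, the chains of trees and the three-tree lemma of~\cite{KT} are no longer needed.

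In Section~\ref{sec:tree} we prove Theorem~\ref{thm:tree}. As in~\cite{BHLMT}, we colour the edges equitably and join them at random into homomorphic copies of $T$. In~\cite{BHLMT}, concentration inequalities show that most of these copies are injective, and the others are repaired in several rounds. We observe that one application of the lopsided local lemma makes all of them injective at once.

Apart from textbook facts, we rely only on Theorems~\ref{thm:NW}, \ref{thm:rado} and~\ref{thm:mod} below.

\section{Decomposition into a coprime forest}\label{sec:forest}

We begin with the tools. Recall that a graph of minimum degree at least $m$ contains every tree of size at most $m$.

\begin{theorem}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]\label{thm:NW}
A graph has $k$ edge-disjoint spanning trees if and only if, for every partition of its vertex set into $j$ parts, at least $k(j-1)$ edges join different parts. In particular, every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees.
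\end{theorem}

\begin{theorem}[Rado~\cite{Rado}]\label{thm:rado}
A finite family of subsets of a matroid has an independent system of distinct representatives if and only if, for every $j$, the union of any $j$ members has rank at least $j$.
\end{theorem}

The next lemma stands in for the low-degree spanning trees of Czumaj and Strothmann~\cite{CS} used in~\cite{KT}. A similar statement appears in~\cite[Section~2]{Has}.

\begin{lemma}\label{lem:sparse}
Let $G$ be a graph with $tk$ edge-disjoint spanning trees, and let $E_1,\ldots,E_n$ be disjoint subsets of $E(G)$. Then $G$ has $k$ edge-disjoint spanning trees which together contain at most $\lceil |E_i|/t\rceil$ edges of each $E_i$.
\end{lemma}

\begin{proof}
The edge sets whose deletion leaves $k$ edge-disjoint spanning trees are the independent sets of a matroid, namely the dual of the union of $k$ copies of the cycle matroid~\cite{Oxley}. Divide the given trees into $t$ groups of $k$. For any edge set $Y$, some group contains at most $|Y|/t$ edges of $Y$, so $Y$ has rank at least $(1-1/t)|Y|$. Hence Theorem~\ref{thm:rado} applies to the family in which each $E_i$ occurs $\lfloor (1-1/t)|E_i|\rfloor$ times. Delete the representatives and take $k$ edge-disjoint spanning trees in what remains.
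\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We may assume that $m\geq 2$. Let $K_1,\ldots,K_s$ be the components of $F$. Identifying one vertex from each of them gives a tree $T$ of size $m$, which decomposes into one copy of each $K_\ell$. Put $k=85m^5$, so that the host graph $G$ has minimum degree at least $40km$.

\step{Step 1: splitting the graph.}
Choose a partition of $V(G)$ that minimizes the number of edges between different parts minus $2k$ times the number of parts. Splitting a part cannot decrease this quantity, so by Theorem~\ref{thm:NW} every part with more than one vertex contains $2k$ edge-disjoint spanning trees. Merging parts cannot decrease it either, so any $j$ parts have at most $2k(j-1)$ edges between them, and one of them sends fewer than $4k$ edges to the others. We can therefore order the parts as $V_1,\ldots,V_p$ so that fewer than $4k$ edges join each $V_i$ to later parts. Call these edges the \emph{exits} of $V_i$.

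Take an orientation of $G$ in which in-degree and out-degree differ by at most one at every vertex. All out-degrees are then at least $20km$. In each part with more than one vertex, \emph{reserve} $k$ edge-disjoint spanning trees given by Lemma~\ref{lem:sparse}, applied with $t=2$ to the sets of out-edges of the vertices within that part. Every vertex keeps at least $10km$ unreserved edges, and we now forget the orientation. An edge at $w\in V_j$ is \emph{free at $w$} if it is neither reserved nor an exit of $V_j$. There are at least $10km-4k\geq 8km$ such edges, and none of them leads to a later part.

\step{Step 2: covering the exits.}
Root $T$ at a leaf. For $i=p,\ldots,1$ in turn, we cover the exits of $V_i$ by edge-disjoint copies of $T$. While some exit $uv$ with $u\in V_i$ is uncovered, map the root to $v$ and its neighbour to $u$. Then add the other edges of $T$ one at a time, always extending from a vertex $w$ along an uncovered edge that is free at $w$ and leads to a vertex outside the current copy.

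Such an edge always exists. Indeed, $w$ lies in some $V_j$ with $j\leq i$. Every copy built so far, including the current one, has its root in a part later than $V_j$, and the index of the part never increases as we move away from the root. So every copy containing $w$ contains an exit of $V_j$. Hence there are fewer than $4k$ such copies, and they cover fewer than $4km$ edges at $w$. At most $m$ further edges at $w$ lead into the current copy, and $4km+m<8km$.

At the end, all edges between parts are covered and no reserved edge is. The uncovered edges thus form vertex-disjoint $k$-edge-connected graphs $H_1,\ldots,H_h$, whose total size is divisible by $m$.

\step{Step 3: decomposing the parts.}
Since $F$ is coprime, for every residue $r$ modulo $m$ we can fix integers $c_1(r),\ldots,c_s(r)\in\{0,\ldots,m-1\}$ with
\[
\sum_{\ell=1}^s c_\ell(r)\,|E(K_\ell)|\equiv r \pmod m .
\]
Let $r_i$ be the residue of $|E(H_1)|+\cdots+|E(H_i)|$, so that $r_0=r_h=0$. For each $\ell$, remove greedily from $H_i$ exactly
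\[
m+c_\ell(r_i)-c_\ell(r_{i-1})
\]
edge-disjoint copies of $K_\ell$. In total we remove fewer than $2m^2$ edges from $H_i$, and their number is congruent to $r_i-r_{i-1}\equiv|E(H_i)|$. What remains of $H_i$ is $84m^5$-edge-connected and has size divisible by $m$, so it has a $T$-decomposition by Theorem~\ref{thm:tree}.

Summing over $i$, we have removed exactly $hm$ copies of each $K_\ell$. After splitting every copy of $T$, we obtain a decomposition of $G$ into $N=|E(G)|/m$ copies of each of $K_1,\ldots,K_s$.

\step{Step 4: assembling the forests.}
Let $n=|V(G)|$. The minimum degree gives $N\geq 20kn\geq 4mn$. Suppose that the copies of $K_1,\ldots,K_{\ell-1}$ have been grouped into $N$ copies of the forest $K_1\cup\cdots\cup K_{\ell-1}$. Form a bipartite graph between these $N$ forests and the $N$ copies of $K_\ell$, joining those that are vertex-disjoint. Each of these $2N$ subgraphs has at most $2m$ vertices. They are edge-disjoint, so each vertex of $G$ lies in fewer than $n$ of them. Hence each meets fewer than $2mn\leq N/2$ others. The bipartite graph thus has minimum degree at least $N/2$, and it has a perfect matching by Hall's theorem. Doing this for $\ell=2,\ldots,s$ yields an $F$-decomposition.
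\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}

Fix a tree $T$ of size $m\geq 2$. We first show that a suitable edge-colouring yields a $T$-decomposition, and then we construct the colouring. The definition below is an oriented version of Merker's~\cite{Merker}.

Suppose that $T$ and a graph $G$ are both oriented, and that the edges of $G$ are coloured by the edges of $T$. For a vertex $v$ of $G$ and an end $t$ of an edge $e$ of $T$, let $E(v,t,e)$ be the set of edges of colour $e$ that leave $v$ if $t$ is the tail of $e$, or that enter $v$ if $t$ is the head of $e$. The colouring is \emph{equitable} if, for every $v$ and every non-leaf $t$, the sets $E(v,t,e)$ with $e$ incident with $t$ have a common size, and this size is at least $3m^3$.

The random construction in the next proof comes from~\cite{BHLMT}. Its analysis is the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES} for random bijections (see also~\cite{LS}), which we prove directly in the case needed.

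\begin{lemma}\label{lem:colour}
If $G$ has an equitable colouring, then $G$ has a $T$-decomposition.
\end{lemma}

\begin{proof}
Consider a homomorphism from $T$ to $G$ that preserves directions and sends each edge $e$ to an edge of colour $e$. We call the set of its $m$ image edges a \emph{pseudo-copy}, and say that it is \emph{bad} if the homomorphism is not injective on vertices.

Independently for every $v$ and every non-leaf $t$, partition $\bigcup_{e\ni t}E(v,t,e)$ uniformly at random into \emph{stars}, each having one edge from each of these sets. A pseudo-copy is \emph{selected} if, for every non-leaf $t$, the images of the edges at $t$ form one of these stars. Since $T$ is a tree, starting from an edge $g$ of $G$ and following the stars outwards produces the unique selected pseudo-copy containing $g$. So the selected pseudo-copies partition $E(G)$, and it suffices to show that with positive probability none of them is bad.

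Reveal the selected pseudo-copy containing $g$ in this outward order, one edge at a time. Each new edge is uniformly distributed in some set $E(v,t,e)$. As $G$ is simple, at most $m$ edges of this set lead to a vertex already reached. Hence
\begin{equation}\label{eq:bad}
\sum_{Q\ni g,\ Q\text{ bad}}\Pr(Q\text{ is selected})\leq m\cdot\frac{m}{3m^3}=\frac1{3m}.
\end{equation}

For $X\subseteq E(G)$, let $A_X$ be the event that no bad pseudo-copy contained in $X$ is selected, and let $p(X)=\Pr(A_X)$. For every pseudo-copy $Q$ disjoint from $X$,
\begin{equation}\label{eq:switch}
\Pr(A_X\mid Q\text{ is selected})\leq p(X).
\end{equation}
To see this, take a random outcome and force $Q$ to be selected as follows. For each non-leaf $t$, let $g_0,\ldots,g_d$ be the edges of $Q$ that ought to form a star. In the corresponding partition, exchange each $g_i$ with the edge of the same colour in the star of $g_0$. Every outcome that selects $Q$ arises from equally many outcomes, so the result has the conditional distribution. Only stars meeting $Q$ have changed, so every selected pseudo-copy inside $X$ remains selected. This proves~\eqref{eq:switch}.

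We now show by induction on $|X|$ that $p(X)\geq(1-1/m)\,p(X-g)$ for all $g\in X$. If $A_{X-g}$ holds but $A_X$ fails, then some bad $Q$ with $g\in Q\subseteq X$ is selected and $A_{X\setminus Q}$ holds. For such a $Q$, applying the induction hypothesis $m-1$ times gives
\[
p(X\setminus Q)\leq(1-1/m)^{-(m-1)}\,p(X-g)\leq 3\,p(X-g).
\]
Summing over these $Q$ and using~\eqref{eq:switch} and~\eqref{eq:bad}, we get
\[
p(X-g)-p(X)\leq\sum_Q\Pr(Q\text{ is selected})\,p(X\setminus Q)\leq\frac{p(X-g)}{m},
\]
which completes the induction. Since $p(\emptyset)=1$, it follows that $p(E(G))>0$.
\end{proof}

To construct the colouring we need the following theorem, which is trivial for $q=1$.

\begin{theorem}[Thomassen~\cite{Tflow}]\label{thm:mod}
Let $q$ be a positive integer, let $H$ be a $(2q^2+q)$-edge-connected multigraph, and let $f\colon V(H)\to\mathbb Z$ satisfy $\sum_v f(v)\equiv|E(H)|\pmod q$. Then $H$ has an orientation in which every vertex $v$ has out-degree congruent to $f(v)$ modulo $q$.
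\end{theorem}

The construction condenses known ideas. Passing to a bipartite subgraph goes back to~\cite{BG,Tbistar}. Pairing the edges on one side and orienting the pairs, followed by K\"onig's theorem, is the method of~\cite{Tbistar,Merker}, refined in~\cite{Has}. We obtain the pairs from Euler tours, and we give all leftover non-bipartite edges the colour of a pendant edge of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $k=3m^4$, so that the host graph $G$ is $28km$-edge-connected.

\step{Step 1: orienting the graph.}
Let $(A,B)$ be a maximum cut of $G$, and call its edges \emph{crossing}. At least half of the edges leaving any vertex set are crossing, since otherwise moving each vertex of that set to the other side would enlarge the cut. By Theorem~\ref{thm:NW}, the crossing edges contain $7km$ edge-disjoint spanning trees of $G$.

Delete from $G$ a maximal family of edge-disjoint copies of $T$ in $G[A]\cup G[B]$. It suffices to decompose the remaining graph, which we still call $G$. Now every subgraph of $G[A]\cup G[B]$ has a vertex of degree less than $m$, so we can orient $G[A]\cup G[B]$ with all out-degrees less than $m$. Orient $3km$ of the spanning trees from $A$ to $B$, and another $3km$ from $B$ to $A$. The other crossing edges form a $km$-edge-connected spanning subgraph, and $m$ divides $|E(G)|$. So by Theorem~\ref{thm:mod} we can orient them in such a way that the total out-degree of every vertex $v$ is a multiple $mx(v)$ of $m$. Note that $x(v)\geq 3k$.

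\step{Step 2: a subgraph with degrees divisible by $m-1$.}
Let $D$ consist of the edges directed from $A$ to $B$. Each $a\in A$ has between $mx(a)-m$ and $mx(a)$ edges in $D$. We find a set $S_A\subseteq D$ in which every $a\in A$ has degree exactly $(m-1)x(a)$, and every $b\in B$ has degree at least $k$ and divisible by $m-1$. We ignore the directions in $D$ during this step.

By Lemma~\ref{lem:sparse} with $t=m$, the set $D$ contains $3k$ edge-disjoint spanning trees which together have at most $x(a)$ edges at each $a\in A$. Set $k$ of them aside and group the others into $k$ couples. Each couple contains a connected spanning subgraph with all degrees even~\cite{Jaeger}: add to the first tree a subforest of the second that has the same odd-degree vertices. Cut an Euler tour of each of these $k$ subgraphs into paths $bab'$ with $a\in A$. Let $P$ be the multigraph on $B$ with one edge $bb'$ for each such path. Every tour contributes a connected spanning subgraph, so $P$ is $k$-edge-connected.

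Let $z(a)\leq x(a)/2$ be the number of paths with centre $a$. Choose a set $S_0\subseteq D$ that avoids the edges of the paths, contains the $k$ trees set aside, and has exactly $(m-1)x(a)-z(a)$ edges at each $a\in A$. This is possible because
\[
x(a)-2z(a)\ \leq\ (m-1)x(a)-z(a)\ \leq\ mx(a)-m-2z(a).
\]
Since $|S_0|+|E(P)|$ is divisible by $m-1$, Theorem~\ref{thm:mod} orients $P$ so that, for every $b\in B$, its out-degree in $P$ plus its degree in $S_0$ is divisible by $m-1$. For each path $bab'$ whose edge in $P$ is directed from $b$ to $b'$, add $ab$ to $S_0$. The resulting set $S_A$ is as required.

\step{Step 3: colouring.}
Define $S_B$ in the same way with the roles of $A$ and $B$ exchanged, and let $S=S_A\cup S_B$. In $S$, every vertex $v$ has out-degree $(m-1)x(v)$ and in-degree $(m-1)y(v)$ for some integer $y(v)\geq k/m=3m^3$. Split $v$ into $x(v)$ vertices carrying $m-1$ out-edges of $S$ each and $y(v)$ vertices carrying $m-1$ in-edges of $S$ each. This gives an $(m-1)$-regular bipartite graph, which by K\"onig's theorem is a union of $m-1$ perfect matchings. Thus $S$ splits into $m-1$ classes, in each of which $v$ has out-degree $x(v)$ and in-degree $y(v)$. In $E(G)\setminus S$, too, $v$ has out-degree $x(v)$.

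Choose a leaf $u$ of $T$, and direct all edges of $T$ towards the class of its bipartition that contains $u$. Colour the $m-1$ classes of $S$ by the $m-1$ edges of $T-u$, and colour $E(G)\setminus S$ by the edge at $u$. Every non-leaf $t$ is a source or a sink. If $t$ is a source, all the sets $E(v,t,e)$ have size $x(v)$. If $t$ is a sink, it is not adjacent to $u$, so they all have size $y(v)$. The colouring is therefore equitable, and Lemma~\ref{lem:colour} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} J.~Bar\'at and D.~Gerbner. Edge-decomposition of graphs into copies of a tree with four edges. \emph{Electron. J. Combin.}, 21(1):P1.55, 2014.

\bibitem{BT} J.~Bar\'at and C.~Thomassen. Claw-decompositions and Tutte-orientations. \emph{J. Graph Theory}, 52:135--146, 2006.

\bibitem{BHLMT} J.~Bensmail, A.~Harutyunyan, T.-N.~Le, M.~Merker, and S.~Thomass\'e. A proof of the Bar\'at--Thomassen conjecture. \emph{J. Combin. Theory Ser. B}, 124:39--55, 2017.

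\bibitem{CS} A.~Czumaj and W.-B.~Strothmann. Bounded degree spanning trees. In \emph{Algorithms, ESA '97}, LNCS 1284, pages 104--117. Springer, 1997.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer. Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.}, 30:151--154, 1991.

\bibitem{Has} M.~Hasanvand. Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$. arXiv:2205.10871.

\bibitem{Jaeger} F.~Jaeger. A note on sub-Eulerian graphs. \emph{J. Graph Theory}, 3:91--93, 1979.

\bibitem{KT} T.~Klimo\v{s}ov\'a and S.~Thomass\'e. Edge-decomposing graphs into coprime forests. arXiv:1803.03704, 2018.

\bibitem{LS} L.~Lu and L.~Sz\'ekely. Using Lov\'asz local lemma in the space of random injections. \emph{Electron. J. Combin.}, 14:R63, 2007.

\bibitem{Merker} M.~Merker. Decomposing highly edge-connected graphs into homomorphic copies of a fixed tree. \emph{J. Combin. Theory Ser. B}, 122:91--108, 2017.

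\bibitem{NW} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{Rado} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.}, 13:83--89, 1942.

\bibitem{Tflow} C.~Thomassen. The weak 3-flow conjecture and the weak circular flow conjecture. \emph{J. Combin. Theory Ser. B}, 102:521--529, 2012.

\bibitem{Tbistar} C.~Thomassen. Decomposing a graph into bistars. \emph{J. Combin. Theory Ser. B}, 103:504--508, 2013.

\bibitem{Tutte} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

\end{thebibliography}

\end{document}
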